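\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\OSU}{\varOmega^{SU}}
\newcommand{\OU}{\varOmega^U}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title[On quasitoric generators in the $SU$-bordism ring]{On quasitoric
generators in the\\ special unitary bordism ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of L\"u and Panov that, in
dimensions at least~$10$, the special unitary bordism ring with $2$
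inverted has quasitoric polynomial generators with the least possible
Milnor numbers. We use one family of projective bundles over products
of projective spaces, in which each factor of the base contributes one
binomial coefficient to the Milnor number. The only arithmetic input
is the greatest common divisor of a row of Pascal's triangle.
\end{abstract}

\maketitle

\section{Introduction}
The structure theorems of bordism theory recognise a polynomial
generator of dimension $2n$ by a single characteristic number, the
\emph{Milnor number}~$s_n$. To find generators of a prescribed
geometric kind one therefore needs a supply of manifolds whose Milnor
numbers can be calculated, and a way to control the common divisors of
these numbers. For the unitary bordism ring $\OU$, Buchstaber and
Ray~\cite{bu-ra98} found such a supply among toric manifolds.
Buchstaber, Panov and Ray~\cite{b-p-r07} then showed how to add
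bordism classes without leaving the larger class of quasitoric
manifolds.

The special unitary bordism ring $\OSU$ is more delicate. Quasitoric
$SU$-manifolds of dimension less than~$10$ represent zero in~$\OU$,
see~\cite[Theorem~6.13]{b-p-r10}. L\"u and Wang~\cite{lu-wa16}
obtained the first non-bounding examples by conjugating some of the
line bundles in the stable tangent bundle of a toric projectivisation.
In~\cite{lu-pa16}, L\"u and Panov proved that
$\OSU\otimes\Z[\frac12]$ has a quasitoric polynomial generator in
every dimension $2n\ge10$, and that the power of~$2$ in its Milnor
number can be made minimal as well. Their proof uses two families of
manifolds, one for each parity of~$n$, with a cohomology calculation
for each. The common divisors are then found in three lemmata, by a
case analysis of base~$p$ expansions which relies on the theorems of
Lucas and Kummer and on Granville's congruence modulo prime
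powers~\cite{gran97}. The survey by Chernykh, Limonchenko and
Panov~\cite{c-l-p19} presents the result using the same two families.

Here we prove the same statement (Theorem~\ref{mainth}) without this
analysis. We use projectivisations over a product of any number of
projective spaces, with one line bundle taken from each factor. The
extra factors cost nothing in the calculation, as each of them adds
one binomial coefficient to the Milnor number (Lemma~\ref{power}).
They do, however, remove the arithmetic difficulty. Let $q$ be the odd
one of the numbers $n$ and $n+1$. One member of our family has Milnor
number $-8q$ or $-16q$. Modulo~$q$ and up to powers of~$2$, other
members give numbers whose first or second differences are
$\pm\binom qj$. This deals with all odd primes and their powers at
once, and the prime~$2$ takes a few more lines.

The general plan, which is to conjugate line bundles, calculate $s_n$
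and take connected sums, is that of~\cite{lu-wa16}
and~\cite{lu-pa16}. The other close antecedent is the proof of
Theorem~6.1 in Totaro~\cite{tota00}. He finds the greatest common
divisor in $\Z[\frac12]$ of the Milnor numbers of $SU$-manifolds which
are twisted $\C P^3$-bundles in the sense of H\"ohn~\cite{hohn91},
also by combining consecutive binomial expressions. That argument is
not concerned with quasitoric representatives or with the prime~$2$.
Products of arbitrarily many projective spaces were used by
Limonchenko, L\"u and Panov~\cite{l-l-p18} as ambient spaces for
Calabi--Yau generators.

Besides textbook facts on quasitoric manifolds and projective bundles,
we quote two results, both of which are also used in~\cite{lu-pa16}:
the connected sum construction (Theorem~\ref{consum}) and Novikov's
criterion for generators (Theorem~\ref{novikov}).

\section{Quasitoric manifolds, projectivisations and Milnor numbers}
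Our reference for the background in this section is~\cite{bu-pa15}.

A \emph{quasitoric manifold} is a closed $2n$-manifold $M$ with a
locally standard action of $T^n$ whose orbit space is a simple
polytope. Projective toric manifolds are examples. The preimages
$M_1,\ldots,M_m$ of the facets are the \emph{characteristic
submanifolds}, and an \emph{omniorientation} is a choice of
orientations for $M$ and all the~$M_i$. It defines a stably complex
structure, with stable tangent bundle a sum of line bundles
$\rho_1\oplus\cdots\oplus\rho_m$, where $v_i=c_1(\rho_i)$ is dual
to~$M_i$. Thus
\[
  c_1(M)=v_1+\cdots+v_m,\qquad
  s_n[M]=(v_1^n+\cdots+v_m^n)\langle M\rangle,
\]
where $\langle M\rangle$ is the fundamental class. By changing the
omniorientation we can replace any of the $\rho_i$ by their
conjugates. We can also reverse $\langle M\rangle$ while keeping
the~$\rho_i$, which changes the sign of~$s_n[M]$. A \emph{quasitoric
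$SU$-manifold} is an omnioriented quasitoric manifold with $c_1=0$.

The circles fixing the $M_i$ give the columns of an integer
$n\times m$ \emph{characteristic matrix}, whose rows generate the
linear relations among $v_1,\ldots,v_m$. After renumbering the facets
and choosing a suitable basis of the lattice, this matrix has the form
$(I\,|\,\varLambda)$, where $I$ is the unit matrix.

\begin{theorem}[{\cite{b-p-r07}, see also \cite[\S9.1]{bu-pa15}}]\label{consum}
Let $M$ and $M'$ be omnioriented quasitoric manifolds of dimension
$2n\ge4$ with characteristic matrices $(I\,|\,\varLambda)$ and
$(I\,|\,\varLambda')$. Then $[M]+[M']\in\OU$ is represented by an
omnioriented quasitoric manifold $M\cs M'$ or $M\cs(S^2)^n\cs M'$,
with characteristic matrix $(\varLambda\,|\,I\,|\,\varLambda')$ or
$(\varLambda\,|\,I\,|\,I\,|\,\varLambda')$ respectively.
\end{theorem}

\begin{corollary}\label{group}
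For $n\ge2$, the set of Milnor numbers of $2n$-dimensional quasitoric
$SU$-manifolds is closed under addition and change of sign.
\end{corollary}
\begin{proof}
We have $c_1=0$ exactly when $(1,\ldots,1)$ is an integer combination
of the rows of the characteristic matrix. For a matrix containing a
block~$I$, this says that every column has sum~$1$. The sums in
Theorem~\ref{consum} preserve this property. The sign is changed by
reversing~$\langle M\rangle$.
\end{proof}

\begin{construction}\label{constrV}
Let $r\ge2$, let $a_1,\ldots,a_r$ be nonnegative integers with
\begin{equation}\label{sum}
  (a_1+1)+\cdots+(a_r+1)=n+1,
\end{equation}
and let $k_1,\ldots,k_r$ be positive integers. Put
$B=\C P^{a_1}\times\cdots\times\C P^{a_r}$, let $\eta_j$ be the
tautological line bundle of the $j$th factor, and consider
\[
  \pi\colon V=\C P\bigl(\eta_1^{\otimes k_1}\oplus\cdots\oplus
  \eta_r^{\otimes k_r}\bigr)\longrightarrow B.
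\]
This is a projective toric manifold of complex dimension~$n$,
see~\cite[\S7.8]{bu-pa15}. Let $\gamma$ be the tautological line
bundle over~$V$. Omitting $\pi^*$ from the notation, we set
\[
  \zeta_j=\bar\gamma\otimes\eta_j^{\otimes k_j},\qquad
  u_j=c_1(\bar\eta_j),\qquad v=c_1(\bar\gamma),\qquad
  w_j=c_1(\zeta_j)=v-k_ju_j.
\]
The sum of the $\zeta_j$ is the tangent bundle along the fibres plus a
trivial line bundle. Hence $w_1\cdots w_r=0$, and the stable tangent
bundle of $V$ is
\begin{equation}\label{TV}
  \bigoplus_{j=1}^r\bigl(\zeta_j\oplus\bar\eta_j^{\,\oplus(a_j+1)}\bigr).
\end{equation}
The line bundles in~\eqref{TV} are the $\rho_i$, apart from the
trivial bundles $\bar\eta_j$ with $a_j=0$.
\end{construction}

\begin{lemma}\label{power}
Put $K=k_1^{a_1}\cdots k_r^{a_r}$. Then
$w_j^n\langle V\rangle=K(-1)^{a_j}\binom{n-1}{a_j}$ for each~$j$.
\end{lemma}
\begin{proof}
Write $x_l=k_lu_l$ and $f(z)=\prod_{l=1}^r(z+x_j-x_l)$, so that
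$f(w_j)=w_1\cdots w_r=0$. Then
$f(1)/(1-w_j)=\bigl(f(1)-f(w_j)\bigr)/(1-w_j)$ is a monic polynomial
of degree $r-1$ in~$v$ with coefficients in $H^*(B)$. Its integral
over the fibre $\C P^{r-1}$ is therefore~$1$, and we obtain the usual
formula for Segre classes (cf.~\cite[Chapter~3]{fult98}):
\[
  \pi_*(1+w_j+w_j^2+\cdots)=f(1)^{-1}=\prod_{l\ne j}(1+x_j-x_l)^{-1}.
\]
Thus $w_j^n\langle V\rangle$ is $K$ times the coefficient of
$x_1^{a_1}\cdots x_r^{a_r}$ in the power series on the right. The
coefficient of $x_l^{a_l}$ in the $l$th factor is
$(1+x_j)^{-(a_l+1)}$. By~\eqref{sum}, the product of these over
$l\ne j$ is $(1+x_j)^{-(n-a_j)}$, in which $x_j^{a_j}$ has coefficient
$(-1)^{a_j}\binom{n-1}{a_j}$.
\end{proof}

\section{Special unitary bordism}
\subsection*{Basics}
For $i\ge1$, let $m_i=p$ if $i+1$ is a power of a prime~$p$, and let
$m_i=1$ otherwise.

\begin{theorem}[{Novikov \cite{novi62}, see also \cite{c-l-p19}}]\label{novikov}
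There is an isomorphism
$\OSU\otimes\Z[\frac12]\cong\Z[\frac12][y_2,y_3,\ldots]$ with
$\deg y_n=2n$. The class of an $SU$-manifold $M^{2n}$ can serve as
$y_n$ if and only if $s_n[M^{2n}]=\pm m_nm_{n-1}$ up to a power
of~$2$.
\end{theorem}

The one fact we need about binomial coefficients goes back to
Ram~\cite{ram09}.

\begin{proposition}\label{row}
For $N\ge2$, every common divisor of the numbers $\binom Nj$,
$0<j<N$, divides~$m_{N-1}$.
\end{proposition}
\begin{proof}
Such a divisor $g$ divides $\binom N1=N$. Let $p^s$, $s>0$, be the
exact power of a prime $p$ dividing~$N$. For $0<i<p^s$, the numbers
$N-i$ and $i$ have the same $p$-adic valuation. So for $0<j\le p^s$
the valuation of $\binom Nj=\frac Nj\prod_{0<i<j}\frac{N-i}i$ is that
of~$N/j$. If $N\ne p^s$, then $j=p^s$ shows that $p\nmid g$. If
$N=p^s$, then $j=p^{s-1}$ shows that $p^2\nmid g$.
\end{proof}

\subsection*{A family of quasitoric $SU$-manifolds}
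From now on we fix $n\ge5$. Write
\[
  \{n,n+1\}=\{q,e\},\qquad\text{where $q$ is odd and $e$ is even.}
\]
Put $\kappa=1$ for odd $n$ and $\kappa=2$ for even~$n$, so that
$q=n-1+\kappa$.

\begin{construction}\label{constrM}
In Construction~\ref{constrV}, let $r$ be even, and take $k_j=1$ when
$a_j$ is even and $k_j=2$ when $a_j$ is odd. Then
$a_j+1=k_j+2\lfloor a_j/2\rfloor$. Conjugating $\lfloor a_j/2\rfloor$
copies of $\bar\eta_j$ turns the $j$th summand of~\eqref{TV} into
\[
  E_j=\zeta_j\oplus\bar\eta_j^{\,\oplus k_j}\oplus
  (\bar\eta_j\oplus\eta_j)^{\oplus\lfloor a_j/2\rfloor},
  \qquad c_1(E_j)=w_j+k_ju_j=v.
\]
Keep the orientation of $V$, and choose the omniorientation with
stable tangent bundle
\[
  E_1\oplus\bar E_2\oplus\cdots\oplus E_{r-1}\oplus\bar E_r.
\]
Its first Chern class is $v-v+\cdots+v-v=0$. We obtain a quasitoric
$SU$-manifold $M(a_1,\ldots,a_r)$ of dimension~$2n$. We may omit zeros
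at the end of the sequence, since the length $r=n+1-\sum a_j$ is
determined by the other entries.
\end{construction}

Define integers $b_a$ by
\begin{equation}\label{series}
  \sum_{a\ge0}b_ax^a=(1-x)^{n-1}-(1-x)^{-\kappa}.
\end{equation}
That is, $b_a=(-1)^a\binom{n-1}a-1$ for odd~$n$, and
$b_a=(-1)^a\binom{n-1}a-(a+1)$ for even~$n$. In both cases,
\begin{equation}\label{first}
  b_0=0,\qquad b_1=-q,\qquad b_2=q(e-4)/2.
\end{equation}

\begin{lemma}\label{snM}
We have
\[
  s_n[M(a_1,\ldots,a_r)]=\begin{cases}
    K(b_{a_1}-b_{a_2}+\cdots+b_{a_{r-1}}-b_{a_r})&\text{if $n$ is odd},\\
    K(b_{a_1}+b_{a_2}+\cdots+b_{a_r}+q)&\text{if $n$ is even}.
  \end{cases}
\]
\end{lemma}
\begin{proof}
As $a_j<n$, we have $u_j^n=0$. By Lemma~\ref{power}, the Milnor number
is
\[
  \sum_{j=1}^r(-1)^{(j-1)n}w_j^n\langle V\rangle
  =K\sum_{j=1}^r(-1)^{(j-1)n}(-1)^{a_j}\binom{n-1}{a_j}.
\]
Now use $\sum_j(-1)^{j-1}=0$ if $n$ is odd, and $\sum_j(a_j+1)=q$ if
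$n$ is even.
\end{proof}

Since $b_0=0$ and $b_1=-q$, we read off the following values, where
$0\le a<n$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
  &\text{$n$ odd}&\text{$n$ even}\\ \hline
  \text{$a$ even}&s_n[M(a)]=b_a&s_n[M(a,1)]=2b_a\\
  \text{$a$ odd}&s_n[M(a,1)]=2^{a+1}(b_a+q)&s_n[M(a)]=2^a(b_a+q)\\
  &s_n[M(1,0,1)]=-8q&s_n[M(1,1,1)]=-16q
\end{array}
\end{equation}
All these manifolds exist, because in each case $r=n+1-\sum a_j$ is
even and is at least the number of entries shown. For the last row
this uses $n\ge5$.

\begin{remark}
For $a>0$, the first row of~\eqref{table} contains exactly the numbers
studied in~\cite{lu-pa16}, where they appear as alternating sums. For
odd~$n$ our $M(a)$ is the manifold $\widetilde L(a,n-a)$ of that
paper, and for even $n$ our $M(a,1)$ has the same Milnor number as its
$\widetilde N(a,n-a-1)$. The other two rows are what shortens the
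argument.
\end{remark}

\subsection*{Quasitoric generators of $\OSU\otimes\Z[\frac12]$}
By Corollary~\ref{group}, the Milnor numbers of $2n$-dimensional
quasitoric $SU$-manifolds form a subgroup $d\,\Z$ of~$\Z$. It contains
the numbers in~\eqref{table}; in particular, we may take $d>0$.

\begin{lemma}\label{odd}
The largest odd divisor $D$ of $d$ divides $m_{q-1}$.
\end{lemma}
\begin{proof}
The last row of~\eqref{table} gives $D\mid q$. The first two rows then
give $D\mid b_a$ for $0\le a<n$. By~\eqref{series},
\[
  (1-x)^\kappa\sum_{a\ge0}b_ax^a=(1-x)^q-1,
\]
so $D$ divides $\binom qj$ for $0<j<n$. It also divides
$\binom q{q-1}=q$. As $q\le n+1$, this covers all $0<j<q$, and
Proposition~\ref{row} applies.
\end{proof}

\begin{lemma}\label{two}
The largest power of $2$ dividing $d$ divides $\kappa\,m_{e-1}$.
\end{lemma}
\begin{proof}
The first row of~\eqref{table} gives $d\mid\kappa b_a$ for
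$a=0,2,\ldots,e-2$. If one of these $b_a$ is odd, we are done.
Otherwise $\binom{n-1}a$ is odd for all these~$a$. Now $n-1$ is $e-2$
or $e-1$, so modulo~$2$ the terms of even degree in $(1+x)^{n-1}$ add
up to $(1+x)^{e-2}\equiv(1+x^2)^{e/2-1}$. Therefore
\[
  (1+x)^e\equiv(1+x^2)(1+x^2+x^4+\cdots+x^{e-2})\equiv1+x^e\pmod2.
\]
By Proposition~\ref{row}, $m_{e-1}=2$, that is, $e$ is a power of~$2$.
Since $e\ge6$, we have $8\mid e$, so $b_2=q(e-4)/2$ is twice an odd
number. The claim follows from $d\mid\kappa b_2$.
\end{proof}

These two lemmata give the theorem of L\"u and Panov.

\begin{theorem}\label{mainth}
For every $n\ge5$ there is a quasitoric $SU$-manifold $M^{2n}$ with
\[
  s_n[M^{2n}]=\begin{cases}
    m_nm_{n-1}&\text{if $n$ is odd},\\
    2m_nm_{n-1}&\text{if $n$ is even}.
  \end{cases}
\]
The classes $[M^{2n}]$ can be taken as the polynomial generators
$y_n$, $n\ge5$, of $\OSU\otimes\Z[\frac12]$.
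\end{theorem}
\begin{proof}
By Lemmata~\ref{odd} and~\ref{two}, $d$ divides
$\kappa\,m_{q-1}m_{e-1}=\kappa\,m_nm_{n-1}$. This number therefore
lies in $d\,\Z$, so it is the Milnor number of a quasitoric
$SU$-manifold. The last assertion follows from Theorem~\ref{novikov}.
\end{proof}

\begin{example}
For $n=5,6,7$ we can take $M(2)$, $M(2,1)$, $M(2)$, with Milnor
numbers $5$, $14$, $14$ respectively. For $n=8$ we have
$s_8[M(2,1)]=36$ and $s_8[M(4,1)]=60$, so a connected sum representing
$2[M(2,1)]-[M(4,1)]$ has Milnor number $12=2m_8m_7$.
\end{example}

\subsection*{Concluding remarks}
Lemma~\ref{power} also gives the other theorem of~\cite{lu-pa16}, that
the toric manifolds $L(a,n-a)=\C P(\eta\oplus\underline{\C}^{n-a})$
over $\C P^a$ generate~$\OU$. For any $n\ge1$ and $0\le a<n$, this
manifold is the $V$ of Construction~\ref{constrV} for the sequence
$(a,0,\ldots,0)$ with all $k_j=1$. With its complex structure it
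therefore has Milnor number $(-1)^a\binom{n-1}a+n-a$. The value at
$a=0$ is $n+1$. Taking second differences in~$a$, as
in~\cite{lu-pa16}, we get $\pm\binom{n+1}a$ for $2\le a<n$. By
Proposition~\ref{row}, some integer combination of the $L(a,n-a)$ has
Milnor number~$m_n$, which is the Milnor--Novikov condition for a
polynomial generator of~$\OU$.

\end{document}
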